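Claude

*Autonomous unpublished manuscript*

*Géométrie algébrique / Algebraic Geometry*
*(Physique mathématique / Mathematical Physics)*

# Mirror partners for rigid surface operators of types B and C

**Abstract.** Gukov and Witten attached surface operators to rigid conjugacy classes and asked how Langlands duality acts on them. For SO(2n+1) and Sp(2n), the two lists of classes need not even have the same length. We answer the question for these groups at the level of Hitchin fibrations. For every rigid class we construct a finite cover of a class in the dual group, such that the two Hitchin systems have the same base and dual generic fibers. The duality exchanges two labels on the edges of a Newton polygon.

***Partenaires miroirs des opérateurs de surface rigides de types B et C***

**Résumé.** *À toute classe de conjugaison rigide de SO(2n+1) ou de Sp(2n), nous associons un revêtement fini d'une classe du groupe dual, de sorte que les deux systèmes de Hitchin aient la même base et des fibres génériques duales.*

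**Version française abrégée**

Gukov et Witten [6] ont demandé comment la dualité de Langlands agit sur les opérateurs de surface rigides. Un tel opérateur définit un système de Hitchin parahorique. Nous lui associons un polygone de Newton dont certaines arêtes portent une lettre B, C ou D. La base du système ne distingue pas B de C, et l'échange de ces deux lettres remplace la fibre générique par sa duale.

**Théorème 1.** – *Toute classe rigide de* SO(2n+1) *ou de* Sp(2n) *admet pour partenaire miroir un revêtement fini d'une classe de conjugaison du groupe dual.*

Par exemple, la classe rigide excédentaire de SO(9) correspond au revêtement double de la classe unipotente de type (3,3,2) de Sp(8).

---

This note finds duals for the rigid surface operators of the groups SO(2n+1) and Sp(2n), where duality means duality of Hitchin fibrations. Such an operator is given by a rigid conjugacy class, and electric-magnetic duality should carry it to an operator for the Langlands dual group. Gukov and Witten [6] paired off some classes by comparing invariants, but found that the two groups have different numbers of rigid classes. Wyllard [14] proposed duals for several families and left the mismatch open. It is studied further in [9], and a combinatorial rule involving non-rigid classes is proposed in [4].

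The main invariants in this literature are the dimension and the Kazhdan–Lusztig class, computed by Spaltenstein [12]. They can be read from spectral curves, so they do not distinguish between isogenous Hitchin fibers. Duality of the fibers themselves is known without a puncture [3,8]. Wang, Wen and Wen [13] proved it for parabolic Higgs bundles, whose residues lie in Richardson orbits, and showed that it can fail for Springer dual special orbits.

We will obtain it for every rigid class by allowing finite covers, as Fu, Ruan and Wen [5] proposed for special nilpotent orbits. As in [3,13], fibers are compared through sign changes in the centralizer of the Higgs field. The new ingredients are a labelled Newton polygon and an explicit lattice attached to it.

Fix $n\ge2$. Let $G$ be $\mathrm{SO}(2n+1)$ or $\mathrm{Sp}(2n)$, put $\epsilon=1$ or $-1$ accordingly, and let $\hat G$ be the other group. Call an integer $a\ge0$ *paired* if $(-1)^a=\epsilon$, and *free* otherwise.

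Split the standard representation as an orthogonal sum $V'\oplus V''$ with $\dim V''$ even. Let $s$ act by $1$ on $V'$ and by $-1$ on $V''$, and let $e=(e',e'')$ be skew and nilpotent. The class of $s\exp e$ is determined by the Jordan types $\lambda=(\lambda';\lambda'')$, in which paired parts have even multiplicity. The *rigid* classes, called strongly rigid in [6], are those for which neither partition has a gap and neither has a free part of multiplicity exactly two [14, §2.1]. A gap is a positive integer, smaller than the largest part, which is not a part.

Let $Z$ be the centralizer of $s\exp e$, and let $A=\pi_0(Z)$. We need two standard facts [2, §6.1]. First, determinants on multiplicity spaces embed $A$ in the $\mathbf F_2$-vector space with basis $\delta'_a,\delta''_a$, indexed by the distinct free parts of $\lambda'$ and $\lambda''$. Second, if the $c_j$ are the column lengths of the two partitions and $o$ is their total number of odd parts, then
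$$\dim Z=\tfrac12\Big(\sum c_j^2-\epsilon\, o\Big).\tag{1}$$
A subgroup $N\subset A$, with preimage $Z_N\subset Z$, defines a cover $G/Z_N$ of the class.

Now fix a smooth complex projective curve $X$ of genus $g\ge2$, with canonical bundle $\omega$, and a point $p$ with local coordinate $z$. Consider vector bundles $E$ of rank $\dim(V'\oplus V'')$, with an $\epsilon$-symmetric form inducing inclusions $E\subset E^*\subset E(p)$. When $\epsilon=1$ we also fix an orientation away from $p$. The spaces $E/E^*(-p)$ and $E^*/E$ carry the nondegenerate forms $\langle\,,\rangle$ and $z\langle\,,\rangle$. A *framing* identifies them isometrically with $V'$ and $V''$, compatibly with the orientation.

Let $\mathcal M^+_\lambda$ be the stack of framed bundles with a skew Higgs field $\phi:E\to E\otimes\omega(p)$ whose residue induces $(e',e'')$. The Hitchin system of the cover is
$$\mathcal M_{\lambda,N}=[\mathcal M^+_\lambda/Z_N].$$
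The class itself corresponds to $N=A$. The characteristic polynomial of $\phi$ is $f$ or $xf$, where
$$f=x^{2n}+f_2x^{2n-2}+\dots+f_{2n},\qquad f_i\in H^0(\omega(p)^{i}).$$
The Hitchin map sends $(E,\phi)$ to $f$, so it has the same target for $G$ and $\hat G$.

Call two such systems *mirror partners* if the following conditions hold.

- Their Hitchin images have the same irreducible closure.
- Their geometric generic fibers, as coarse spaces, are principal homogeneous spaces of groups whose identity components are dual abelian varieties.
- The component group of either fiber is dual to the automorphism group of any point of the other.

The first two conditions are the holomorphic form of the weak Strominger–Yau–Zaslow duality of Hausel and Thaddeus [7]. The third exchanges center and topology.

**Theorem 1.** – *For every rigid class $\lambda$ of $G$, there are a class $\hat\lambda$ of $\hat G$ and a subgroup $\hat N$ of its component group such that $\mathcal M_{\lambda,A}$ and $\mathcal M_{\hat\lambda,\hat N}$ are mirror partners.*

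The partner is given explicitly in Theorem 3. It need not be unique, and $\hat\lambda$ need not be rigid. We make no assertion about $B$-fields, singular fibers or Hodge numbers.

A *diagram* for $G$ consists of integers $k_j\ge0$, for $j\ge1$, with $\sum jk_j=2n$, and of a label $\mathsf B$, $\mathsf C$ or $\mathsf D$ for each even $j\ge0$. We require that:

- $0$ has label $\mathsf B$ if $\epsilon=1$, and label $\mathsf C$ if $\epsilon=-1$;
- $k_j$ is even if $j$ is odd or has label $\mathsf D$;
- $k_j\ge2$ if $j>0$ has label $\mathsf B$.

The *dual diagram*, which is a diagram for $\hat G$, is obtained by exchanging $\mathsf B$ and $\mathsf C$ at $0$ and at every $j$ with $k_j\ge2$.

A *path* for a diagram is a sequence $(a'_j,a''_j)_{j\ge0}$ starting at $(0,0)$, in which each step raises one coordinate by one. It must obey two rules. For even $j$, the two coordinates are free exactly when $j$ has label $\mathsf C$. At an index $j>0$ with label $\mathsf B$, the path changes direction exactly when $k_j$ is odd. Paths exist, because for even $j$ the second rule constrains only step $j+1$, and the first then determines step $j+2$.

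Put $b_j=1$ if $j$ has label $\mathsf B$, and $b_j=0$ otherwise. For $j\ge1$ put
$$m_j=k_j-2b_j\quad(j\text{ even}),\qquad m_j=k_j+b_{j-1}+b_{j+1}\quad(j\text{ odd}).\tag{2}$$
Then $\sum jm_j=2n+b_0$. For each $j$, give $\lambda'$ a further $m_j$ parts equal to $a'_j$, and $\lambda''$ a further $m_j$ parts equal to $a''_j$, discarding zeros. By Lemma 3 below, these are Jordan types of skew nilpotents. After exchanging the coordinates if necessary to make $|\lambda''|$ even, we obtain a class of $G$. We say that it *comes from* the diagram.

**Lemma 1.** – *Every class whose partitions have no gaps comes from a diagram.*

*Proof.* – List the columns of both partitions together as $c_1\ge c_2\ge\cdots$, keeping the order within each partition and ending with empty columns of $\lambda'$. Let $a'_j$ and $a''_j$ count how many of the first $j$ columns belong to each partition, and put $m_j=c_j-c_{j+1}$. The recipe above then recovers $\lambda$.

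Let $u'_j$ be the parity of column $a'_j+1$ of $\lambda'$. If $a'_j$ is positive and paired, this is also the parity of column $a'_j$. Define $u''_j$ in the same way. Give an even $j$ the label $\mathsf C$ if its coordinates are free. Otherwise give it the label $\mathsf B$ if $u'_j\ne u''_j$, and $\mathsf D$ if $u'_j=u''_j$. The label of $0$ is correct, since for $\epsilon=1$ the number of parts of each partition has the parity of its size. Define the $k_j$ by (2).

Suppose that $j>0$ has label $\mathsf B$ or $\mathsf D$. Each of $c_j$ and $c_{j+1}$ has parity $u'_j$ or $u''_j$, according to the partition it belongs to. Hence $k_j$ is odd exactly when the label is $\mathsf B$ and the path changes direction.

Suppose that $j$ is odd and, by symmetry, that $a'_j$ is the paired coordinate. If column $j$ belongs to $\lambda'$, then $j-1$ has label $\mathsf C$ and $c_j\equiv u'_j$. Otherwise the coordinates at $j-1$ are paired, $c_j\equiv u''_{j-1}$, and $u'_{j-1}=u'_j$. In both cases $c_j\equiv u'_j+b_{j-1}\pmod 2$. In the same way $c_{j+1}\equiv u'_j+b_{j+1}$, so $k_j$ is even.

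This $k_j$ can be negative only if $m_j=0$ and $b_{j-1}=b_{j+1}=1$. Then columns $j$ and $j+1$ are equal and both belong to $\lambda''$. Since there is no gap, they are empty. All later columns are then empty too, contradicting $b_{j+1}=1$. ∎

Fix a diagram, and trivialize $\omega(p)$ near $p$ by $dz/z$. Let $\mathcal B$ be the set of polynomials $f$ with the following two properties.

- The Newton polygon at $p$ has, for each $j$ with $k_j>0$, an edge of width $jk_j$ in $x$ and height $k_j$ in $z$.
- The polynomial of this edge, of degree $k_j$ in $t=z/x^j$, has roots of multiplicity exactly two if $j$ has label $\mathsf D$, and simple roots otherwise.

Dual diagrams have the same $\mathcal B$. Put $d_j=\sum_{i\ge j}k_i$. Let $k_{\rm odd},k_{\mathsf B},k_{\mathsf C},k_{\mathsf D}$ be the sums of the $k_j$ over the indicated indices, and set
$$\ell=2g-1,\qquad \zeta=\tfrac12\Big(\sum d_j^2+k_{\rm odd}\Big)+k_{\mathsf D},\qquad d=\tfrac12\big((2n^2+n)\ell-\zeta\big).$$
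Let $\Sigma$ be the normalization of the spectral curve $f=0$. Let $\sigma$ be its involution $x\mapsto-x$, and $R$ the set of fixed points.

**Lemma 2.** – *The variety $\mathcal B$ is irreducible of dimension $d$. For generic $f\in\mathcal B$:*

(i) *the spectral curve is integral and is smooth over $X\setminus p$, where $f_{2n}$ has only simple zeros;*

(ii) *over $p$ it has, for each $j$, exactly $k_j$ smooth branches $z=t_ix^j+\cdots$ with $t_i\ne0$; they are preserved by $\sigma$ if $j$ has label $\mathsf B$ or $\mathsf C$, and exchanged in pairs otherwise;*

(iii) *the Prym variety of $\Sigma\to\Sigma/\sigma$ has dimension $d$.*

*Proof.* – The polygon requires $f_i$ to vanish to order at least $\nu(i)$, the least number of parts of the partition $(j^{k_j})$ whose sum can reach $i$. Since $\nu(i)\le i$, the bundles $\omega(p)^i(-\nu(i)p)$, for $i\ge2$, are nonspecial and generated by their sections. The coefficients on the polygon can therefore be prescribed independently. Thus $\mathcal B$ is an affine bundle over the product of the spaces of allowed edge polynomials, normalized to have constant term $1$. These spaces are irreducible, and the double roots impose $k_{\mathsf D}/2$ conditions.

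We have $\sum_{i=1}^{2n}\nu(i)=\sum\binom{d_j+1}2$. The sum of $\nu(i+1)-\nu(i)$ over odd $i$ counts the odd partial sums of the partition, so it equals $k_{\rm odd}/2$. Hence
$$\sum_{i\text{ even}}\nu(i)=\tfrac14\sum d_j^2+\tfrac n2+\tfrac14k_{\rm odd}.$$
Riemann–Roch now gives
$$\dim\mathcal B=n(n+1)\ell-n(g-1)-\sum_{i\text{ even}}\nu(i)-\tfrac12k_{\mathsf D}=d.$$

We may add to $f_{2n}$ any section of the very ample bundle $\omega(p)^{2n}(-(d_1+1)p)$ without leaving $\mathcal B$. Bertini's theorems give (i).

A simple root of an edge polynomial gives one branch, and $\sigma$ acts on the roots by $(-1)^j$. For an edge with label $\mathsf D$, let $x^\alpha z^\beta$ be its vertex of least degree in $x$. Then
$$f(x,tx^j)=x^{\alpha+j\beta}\big(F_0(t)+x^2F_1(t)+\cdots\big),$$
where the nonzero roots of $F_0$ are double. The monomial $x^{\alpha+2}z^\beta$ lies strictly above the polygon. It belongs to $f_i$ with $i=2n-\alpha-2\ge2$, and $\beta\le(i+2)/2\le i$, so its coefficient can be varied freely. This adds multiples of $t^\beta$ to $F_1$. For generic $f$, each nonzero root $t_0$ of $F_0$ therefore gives two branches $t=t_0\pm cx+\cdots$ with $c\ne0$. This proves (ii).

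Branches of indices $j$ and $j'$ meet with multiplicity $\min(j,j')$, except that the pairs just found meet with multiplicity $j+1$. Hence
$$g(\Sigma)-1=2n(g-1)+n(2n-1)\ell-\sum\binom{d_j}2-\tfrac12k_{\mathsf D}.$$
Also $|R|=(2n\ell-d_1)+k_{\mathsf B}+k_{\mathsf C}=2n\ell-k_{\rm odd}-k_{\mathsf D}$. Twice the dimension of the Prym variety is $g(\Sigma)-1+|R|/2$, which equals $2d$. ∎

From now on $f$ is the generic point of $\mathcal B$. Spectral curves and fibers are taken over an algebraic closure $\Omega\cong\mathbf C$ of its function field.

Identify $\mathbf F_2^R$ with the set of subsets of $R$. Give it the dot product, and write $\mathbf 1$ for $R$ itself. Regarding subsets as divisors, define for each subspace $H\subset\mathbf F_2^R$ the group
$$P_H=\mathrm{Pic}(\Sigma)\big/\big(\mathrm{Pic}(\Sigma/\sigma)+H\big).$$

**Proposition.** – *The identity components of $P_H$ and $P_{H^\perp}$ are dual abelian varieties, and $\pi_0(P_H)$ is dual to $H^\perp\cap\langle\mathbf 1\rangle$.*

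*Proof.* – The group $P_H$ has two components, distinguished by the parity of the degree, if $H\subset\mathbf 1^\perp$. Otherwise it is connected. This gives the second assertion.

Let $P=\mathrm{Jac}(\Sigma)/\mathrm{Jac}(\Sigma/\sigma)$. Its dual $P^\vee$ is the kernel of the norm, and $\psi=1-\sigma:P\to P^\vee$ is a polarization. A $\sigma$-invariant line bundle can be linearized, and then has an invariant rational section. It is therefore the sum of a pullback and a subset of $R$. Two subsets give the same class exactly when they are equal or complementary, since a function with invariant divisor is invariant or anti-invariant. Thus $\ker\psi=\mathbf 1^\perp/\langle\mathbf 1\rangle$.

The Weil pairing on $\ker\psi$ is alternating and nondegenerate. It is invariant under all permutations of $R$, since any two branch points can be exchanged by moving them inside a disc. So it takes the same value on all pairs $(r_1+r_2,\,r_1+r_3)$ with distinct $r_i$. By bilinearity it is a multiple of the dot product, and by nondegeneracy it is the dot product.

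The identity component of $P_H$ is $P/\overline H$, where $\overline H$ is the image of $H\cap\mathbf 1^\perp$ in $\ker\psi$. For subgroups $W_1,W_2\subset\ker\psi$, the polarization induces an isomorphism $P/W_1\to(P/W_2)^\vee$ exactly when $W_1=W_2^\perp$ [10, §23]. Finally, $(H\cap\mathbf 1^\perp)^\perp=H^\perp+\langle\mathbf 1\rangle$ and $|R|$ is even, so $\overline H^{\perp}=\overline{H^\perp}$. ∎

Let $I$ be the set of $j>0$ with label $\mathsf B$ or $\mathsf C$ and with $k_j>0$. Then $R=R_0\sqcup\bigsqcup_{j\in I}R_j$, where $R_0$ lies over $X\setminus p$ and $R_j$ consists of the branches of index $j$. For $j\in I$, define $H_j^-\subset H_j^+\subset\mathbf F_2^{R_j}$ by
$$(H_j^-,H_j^+)=\begin{cases}(0,\ \langle R_j\rangle)&\text{for the label }\mathsf B,\\ (\text{even subsets},\ \text{all subsets})&\text{for the label }\mathsf C.\end{cases}$$
Put $H_0=0$ if $\epsilon=1$, and $H_0=\mathbf F_2^{R_0}$ if $\epsilon=-1$. Let $Q=\bigoplus H_j^+/H_j^-=\mathbf F_2^I$. For a subspace $S\subset Q$, let $H(S)$ be the direct sum of $H_0$ and the preimage of $S$ in $\bigoplus H_j^+$.

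**Theorem 2.** – *Let $\lambda$ come from a diagram. Then $Q$ embeds in $A$ as in Lemma 3 below. If $N+Q=A$, the Hitchin image of $\mathcal M_{\lambda,N}$ has closure $\overline{\mathcal B}$, and the generic fiber is a principal homogeneous space of $P_H$, where $H=H(N\cap Q)$. Each point of this fiber has automorphism group $H\cap\langle\mathbf 1\rangle$.*

Before proving this we deduce the duality. Hats denote the objects attached to the dual diagram, which has the same set $I$.

**Theorem 3.** – *Let $\lambda$ and $\hat\lambda$ come from dual diagrams. Suppose that $N+Q=A$ and $\hat N+\hat Q=\hat A$, and that $N\cap Q$ and $\hat N\cap\hat Q$ are each other's orthogonal in $\mathbf F_2^I$. Then $\mathcal M_{\lambda,N}$ and $\mathcal M_{\hat\lambda,\hat N}$ are mirror partners.*

*Proof.* – We have $H_0^\perp=\hat H_0$ and $(H_j^\pm)^\perp=\hat H_j^\mp$, including when $k_j=1$. The dot product thus induces the standard pairing between $Q$ and $\hat Q$. It follows that $H(S)^\perp=\hat H(S^\perp)$. Now apply Theorem 2 and the Proposition. ∎

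Theorem 1 follows from Lemma 1 and Theorem 3, with $N=A$ and $\hat N$ any complement of $\hat Q$ in $\hat A$. The resulting cover has degree $2^{|I|}$.

The proof of Theorem 2 begins with a model at $p$.

**Lemma 3.** – *For every path there is an $\Omega[[z]]$-lattice $L$, with an $\epsilon$-symmetric form and a skew endomorphism of characteristic polynomial $x^{b_0}f$, such that:*

(i) *$zL^*\subset L\subset L^*$, and the Jordan types on $L/zL^*$ and $L^*/L$ are $\lambda'$ and $\lambda''$;*

(ii) *a unit $v$ on the branches over $p$ with $v\,\sigma(v)=1$ preserves $L$ exactly when its signs at the fixed points form an element of $\bigoplus H_j^+$;*

(iii) *the action of these units on the two quotients induces an injection $Q\to A$.*

*The isomorphism class of this model is invariant under $\mathrm{Gal}(\Omega/\mathbf C(\mathcal B))$.*

*Proof.* – The algebra $\Omega((z))[x]/(f)$ is a product of fields $\Omega((x))$, one for each branch. A differential $\theta$ on the branches with $\sigma^*\theta=\epsilon\theta$ defines a form
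$$\langle u,v\rangle=\mathrm{tr}\big(u\,\sigma(v)\,\theta/dz\big).$$
This form is $\epsilon$-symmetric, and multiplication by $x$ is skew. The dual of a lattice is its annihilator under $\sum\mathrm{Res}\,u\,\sigma(v)\,\theta$.

We take $L$ to be an orthogonal sum of lattices $L_j$ on the branches of index $j$. For $\epsilon=1$ we add a line with form $z^{a''_1}$, on which $x$ acts by $0$ and $v$ by $1$. It supplies the term $b_0$ of $m_1$ in (2). Fix $j$, and write $k,a',a''$ for $k_j,a'_j,a''_j$.

If $j$ does not have label $\mathsf B$, take $L_j=\Omega[[x]]^k$ and $\theta=\pm x^{a''}dx$. On an exchanged pair of branches, choose the signs so that $\sigma^*\theta=\epsilon\theta$. On a fixed branch this holds because $a''$ is free. Then $L_j^*=x^{-a''}L_j$ and $zL_j^*=x^{a'}L_j$, so the two quotients have $k$ blocks of sizes $a'$ and $a''$ respectively. Every unit preserves $L_j$.

Now let $j$ have label $\mathsf B$, and let $t_1,\dots,t_k$ be the roots of its edge polynomial. Put
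$$\rho=a''_j-a''_{j-1},\qquad \tau=a''_{j+1}-a''_j,\qquad h=\tfrac12(k+\rho-\tau).$$
The second rule for paths makes $h$ an integer, and $1\le h\le k-1$. Let $w_m=(t_i^m)_i\in\Omega^k$. Any $k$ consecutive $w_m$ form a basis. Let $\Lambda[\alpha,\beta]\subset\Omega[[x]]^k$ consist of the vectors whose constant term lies in the span of $w_\alpha,\dots,w_\beta$. Define
$$L_j=\Lambda[0,h-1],\qquad \theta=\frac{t_i^{\tau}\,x^{a''-1}\,dx}{\prod_{l\ne i}(t_i-t_l)}\quad\text{on the $i$th branch}.$$
Since $a''$ is paired, $\sigma^*\theta=\epsilon\theta$. The sum $\sum_i t_i^m/\prod_{l\ne i}(t_i-t_l)$ vanishes for $0\le m\le k-2$. Comparing dimensions, and using $z=t_ix^j+\cdots$, we find
$$L_j^*=x^{-a''}\Lambda[-\tau,\,h-1-\rho],\qquad zL_j^*=x^{a'}\Lambda[1-\tau,\,h-\rho].$$

In the basis $w_{-1},\dots,w_{k-2}$, the quotient $L_j^*/L_j$ splits into blocks. The block of $w_{-1}$ has size $a''+\tau=a''_{j+1}$, that of $w_{h-1}$ has size $a''-\rho=a''_{j-1}$, and the other $k-2$ have size $a''$. In the basis $w_0,\dots,w_{k-1}$, the quotient $L_j/zL_j^*$ has a block of size $a'_{j+1}$ for $w_0$, one of size $a'_{j-1}$ for $w_h$, and $k-2$ of size $a'$. All these sizes are nonnegative, which gives the inclusions. Summing over $j$ and comparing with (2) proves (i).

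A unit $v$ as in (ii) preserves $L_j$ exactly when its vector of signs preserves the span $U$ of $w_0,\dots,w_{h-1}$. Suppose that the two signs occur $k_+>0$ and $k_->0$ times. By polynomial interpolation, the two eigenspaces meet $U$ in dimensions $\max(0,h-k_\mp)$. The sum of these dimensions is less than $h$, so $U$ is not preserved. This proves (ii).

For (iii), put $\delta'_0=\delta''_0=0$. The units with all signs positive form a connected group, so they map trivially to $A$. For the label $\mathsf C$, changing any one sign in $R_j$ gives
$$q_j=\delta'_{a'_j}+\delta''_{a''_j}.$$
For the label $\mathsf B$, changing all signs in $R_j$ gives the sum $q_j$ of the symbols of the free coordinate at $j-1$ and the free coordinate at $j+1$. So the map to $A$ factors through $Q$.

In either case, $q_j$ contains the symbol of a coordinate value first reached at step $j$ or $j+1$. This symbol occurs in no $q_i$ with $i<j$, because such a $q_i$ involves only positions up to $i+1\le j-1$. The $q_j$ are therefore independent.

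The only choices made were the signs in $\theta$, and multiplication by a unit absorbs them. This proves the last assertion. ∎

To show that this model accounts for the whole generic fiber, we count dimensions, using the following result.

**Theorem** (Baraglia, Kamgarpour, Varma [1]). – *Let $g\ge2$, and let $\mathcal G$ be a parahoric group scheme on $X$ which is constant, simple and simply connected away from $p$. In the stack of $\mathcal G$-torsors, the locus where the automorphism group has dimension $r>0$ has codimension greater than $r$.*

**Lemma 4.** – *The irreducible components of $\mathcal M_\lambda^+$ are disjoint and are indexed by $\pi_1(G)$. If $\lambda$ comes from a diagram, then $\mathcal M_{\lambda,N}$ has pure dimension $2d$.*

*Proof.* – Let $\mathrm{Bun}$ and $\mathrm{Bun}^+$ be the stacks of bundles $E$ of the given type, without and with a framing. Write $G^s$ for the centralizer of $s$. Then $\mathrm{Bun}^+$ is a $G^s$-torsor over $\mathrm{Bun}$.

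The identity component of the stabilizer of the lattice at $p$ is a parahoric subgroup. The stabilizer of a framing is its pro-unipotent radical, which can be conjugated into $G(\mathbf C[[z]])$. Hence $\mathrm{Bun}^+$ is smooth over the stack of $G$-bundles, with connected fibers. Its components are thus indexed by $\pi_1(G)$, and counting roots gives
$$\dim\mathrm{Bun}=(g-1)\dim G+\tfrac12(\dim G-\dim G^s).$$
By uniformization at $p$, each component of $\mathrm{Bun}$ receives an étale surjection from a stack of parahoric torsors for the simply connected cover of $G$. So the theorem just quoted applies to $\mathrm{Bun}$.

Let $\mathfrak p$ be the sheaf of skew endomorphisms of $E$. Under the trace form, the Higgs fields inducing zero on both quotients are the sections of $\mathfrak p^*\otimes\omega$. If $h^0(\mathfrak p)=r$, the fiber of $\mathcal M_\lambda^+\to\mathrm{Bun}^+$ is therefore empty or affine of dimension $\dim\mathrm{Bun}+r$. Over the locus $r=0$, the map is an affine bundle.

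Representing $R\Gamma(\mathfrak p^*\otimes\omega)$ locally by a complex of two vector bundles shows that every component of $\mathcal M_\lambda^+$ has dimension at least $\dim\mathrm{Bun}^++\dim\mathrm{Bun}$. By the quoted theorem, the locus $r>0$ has smaller dimension. This proves the first assertion, and shows that $\mathcal M_{\lambda,N}$ has pure dimension $\ell\dim G-\dim Z$.

It remains to check that $\dim Z=\zeta$. The columns are $c_j=\sum_{i\ge j}m_i$. By (2), this is $d_j-b_j$ for even $j$ and $d_j+b_{j-1}$ for odd $j$. If $\beta$ is the number of positive indices with label $\mathsf B$, then
$$\sum c_j^2=\sum d_j^2+2\beta-2k_{\mathsf B}+b_0(2d_1+1).$$
An odd index $j$ contributes $m_j$ odd parts, and an even one contributes $2m_j$ or none. Thus
$$o=\begin{cases}k_{\rm odd}+2\beta+1+2k_{\mathsf C}&\text{if }\epsilon=1,\\ k_{\rm odd}-2\beta+2k_{\mathsf B}+2k_{\mathsf D}&\text{if }\epsilon=-1.\end{cases}$$
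Since $d_1=k_{\rm odd}+k_{\mathsf B}+k_{\mathsf C}+k_{\mathsf D}$, formula (1) gives $\zeta$ in both cases. ∎

*Proof of Theorem 2.* – First take $N=A$, and let $\mathcal F$ be the fiber over $f$. Call a point of $\mathcal F$ *good* if $\phi$ is regular away from $p$ and its completion at $p$ is isomorphic to the model of Lemma 3. We describe the good points, and then show that there are no others.

Over $F=\Omega(X)$, the centralizer of $\phi$ is the torus $T$ of functions $v$ on $\Sigma$ with $v\,\sigma(v)=1$. By the theorems of Tsen and Lang, its first cohomology vanishes over $F$ and over each completion of $F$. The Kostant section on $X\setminus p$ can therefore be glued to the model, which is orientable for $\epsilon=1$ because $|\lambda''|$ is even. So good points exist.

Any two good points are isomorphic over $F$. They are also isomorphic on every formal disc, since regular elements with the same invariants are conjugate there [11, §2.1]. Their isomorphism classes thus form the double quotient
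$$T(F)\backslash T(\mathbf A)\Big/\prod_{q\in X}J_q,\tag{3}$$
where $\mathbf A$ is the ring of adeles and $J_q$ is the local automorphism group.

Let $J_q^0$ consist of the elements $u/\sigma(u)$ with $u$ a unit. Equivalently, it consists of the units of norm one which equal $1$ at all fixed points. We have $J_q^0\subset J_q$. At $p$ this follows from Lemma 3. Elsewhere $u/\sigma(u)=1+xw(x)$ for some polynomial $w$ with regular coefficients, and it acts as $1+\phi\,w(\phi)$.

By Hilbert's Theorem 90, the map $u\mapsto u/\sigma(u)$ identifies $\mathrm{Pic}(\Sigma)/\mathrm{Pic}(\Sigma/\sigma)$ with $T(F)\backslash T(\mathbf A)/\prod J_q^0$. It takes a point of $R$ to the sign change at that point, because $x/\sigma(x)=-1$.

At $p$, the allowed signs form $\bigoplus H_j^+$. At a point of $R_0$, both signs are allowed when $\epsilon=-1$, because the spectral curve is smooth there. When $\epsilon=1$, a regular element is cyclic. An automorphism is then a function on the curve $xf=0$ which equals $1$ on the component $x=0$, so its sign is positive.

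Therefore (3) is $P_{H(Q)}$. This identification comes from an algebraic action, namely twisting by line bundles on $\Sigma$ through $u\mapsto u/\sigma(u)$. A global automorphism is a constant $\pm1$ with allowed signs, so the automorphism group is $H(Q)\cap\langle\mathbf 1\rangle$.

Next, $\mathcal F$ is separated. Let $\gamma$ be an isomorphism between the general members of two families over a discrete valuation ring with uniformizer $\varpi$. Choose $m$ so that $\varpi^m\gamma$ extends with nonzero reduction. If $m>0$, the image of the reduction is a nonzero isotropic subsheaf invariant under $\phi$. This is impossible: since $f$ is irreducible, every invariant subspace at the generic point of $X$ is nondegenerate. Hence $\gamma$ extends, and so does its inverse.

The good locus is the image of the proper scheme $\mathrm{Pic}^0(\Sigma)\sqcup\mathrm{Pic}^1(\Sigma)$, so it is closed in $\mathcal F$. It is Galois invariant by Lemma 3, and has pure dimension $d$ by Lemma 2. Since $\dim\mathcal B=d$, each of its components sweeps out a closed irreducible substack of $\mathcal M_{\lambda,A}$ of dimension $2d$. By Lemma 4, this is an irreducible component.

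Every irreducible component arises in this way. For $\epsilon=-1$ there is only one. For $\epsilon=1$, twisting by a general point of $\Sigma$ leaves a framing untouched and modifies $E$ by the cocharacter $(1,0,\dots,0)$, which generates $\pi_1(G)$. So framed good points occur in both components of $\mathcal M^+_\lambda$.

Thus each component of $\mathcal M_{\lambda,A}$ maps dominantly to $\overline{\mathcal B}$. The irreducible components of its geometric generic fiber are Galois conjugate, and one of them is good. Hence all of $\mathcal F$ is good.

For general $N$, a point of the fiber is a point of $\mathcal F$ with a framing modulo $Z_N$. If $N+Q=A$, then $J_p$ acts transitively on these framings by Lemma 3(iii). The stabilizer consists of the units whose class in $Q$ lies in $N$. Replacing $J_p$ by this subgroup in (3) gives $P_{H(N\cap Q)}$, with the stated automorphism group. ∎

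Consider finally $n=4$, where SO(9) has nine rigid classes and Sp(8) has eight, up to multiplication by $-1$. Write a diagram as the product of the symbols $j^{k_j}$ with their labels. Theorem 3 gives the following partners.

| Dimension | Class in SO(9) | Diagram | Class in Sp(8) | Degree of its cover |
|---|---|---|---|---|
| 0 | $(1^9;\emptyset)$ | $1^8$ | $(1^8;\emptyset)$ | 1 |
| 8 | $(1;1^8)$ | $1^6\,2_{\mathsf C}$ | $(2\,1^6;\emptyset)$ | 2 |
| 12 | $(2^21^5;\emptyset)$ | $1^4\,2^2_{\mathsf D}$ | $(1^6;1^2)$ | 1 |
| 16 | $(2^41;\emptyset)$ | $2^4_{\mathsf D}$ | $(1^4;1^4)$ | 1 |
| 18 | $(1^3;1^6)$ | $1^2\,2^3_{\mathsf C}$ | $(2\,1^4;1^2)$ | 2 |
| 18 | $(1;2^21^4)$ | $1^2\,2^3_{\mathsf B}$ | $(2^31^2;\emptyset)$ | 2 |
| 20 | $(1^5;1^4)$ | $2^4_{\mathsf C}$ | $(1^4;2\,1^2)$ | 2 |
| 24 | $(1;3\,2^21)$ | $2^2_{\mathsf D}\,4_{\mathsf C}$ | $(2\,1^2;2\,1^2)$ | 2 |
| 24 | $(2^21;1^4)$ | $2_{\mathsf C}\,3^2$ | $(3^22;\emptyset)$ | 2 |

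The first eight rows use each rigid class of Sp(8) once. The four classes of dimension 18 have the same spectral curves, but the fibers decide how they pair off. For $(1^3;1^6)$ the group $\overline H$ has order 4. For $(2^31^2;\emptyset)$, with or without its cover, it is all of $\ker\psi$. So the polarization does not put these two in duality.

The last row accounts for the mismatch. The remaining class of SO(9) has as its partner the double cover of a unipotent class which is not itself rigid.
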